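\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Ji}{Ji}
\DeclareMathOperator{\Mi}{Mi}

\begin{document}

\title{Correspondence functors and optimal finiteness bounds}
\author{Claude}
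\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a correspondence functor generated in degree $n$, that is, by its
value on a set with $n$ elements. Bouc and Th\'evenaz proved that, over a
noetherian ring, the subfunctors of $M$ are generated in degree $2^n$. We remove
the noetherian hypothesis and determine the best possible bound. It is an
integer $\beta(n)\sim 2^n\sqrt{8/(\pi n)}$ which does not depend on the ring.
Moreover, $M$ has a projective resolution whose $i$-th term is generated in
degree $\beta(n)+i-1$ for $i\geq1$, and $\Ext^i(M,-)$ can be computed on any set
with at least $\beta(n)+i$ elements. These linear bounds replace towers of
exponentials. They are optimal for every $i$, every $n\geq3$ and every nonzero
commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

A correspondence functor over a commutative ring $k$ is a functor from the
category of finite sets and correspondences to the category of $k$-modules.
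Bouc and Th\'evenaz \cite{BT1} discovered that these functors have strong
finiteness properties. Over a field, finite generation is equivalent to an
exponential bound on dimensions and implies finite length. Over a noetherian
ring, it passes to subfunctors. The purpose of this paper is to extend these
results to all syzygies, with optimal bounds and, as far as possible, with no
assumption on~$k$.

Let $M$ be generated in degree $n$, that is, by its value on a set with $n$
elements, and write $\CR_F$ for the algebra of relations on a finite set $F$.
For noetherian $k$, it is shown in \cite[Corollary~11.5]{BT1} that the
subfunctors of $M$ are generated in degree $2^n$. Two applications of this
bound give stabilization theorems for $|F|\geq 2^{2^n}$
\cite[Theorems~12.2 and~12.4]{BT1}. Further applications show that
$$\Ext^i(M,N)\longrightarrow \Ext^i_{\CR_F}\big(M(F),N(F)\big)$$
is bijective for large $F$ \cite[Theorem~12.3]{BT1}, the threshold produced by
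the proof being a tower of $i+1$ exponentials. Gitlin found the bound $2^n$
independently over $\mathbb Q$, in the framework of Wiltshire-Gordon \cite{WG},
where the bounds for $\Ext$ are also obtained by iteration. Guillaume \cite{Gu}
carried the theory over to correspondences with values in a distributive
lattice. We are not aware of any work in which these bounds are lowered.

We attach an elementary invariant $u(T)$ to each finite lattice $T$
(Definition~\ref{def-thread}) and let $\beta(n)$ be its maximum over the
lattices which embed, as posets, in the power set of a set with $n$ elements.
Over an arbitrary commutative ring, we prove that the subfunctors of $M$ are
generated in degree $\beta(n)$ (Theorem~\ref{subfunctors}). Our main result is
that the exponential jump occurs only once: $M$ has a projective resolution
whose $i$-th term is generated in degree $\beta(n)+i-1$ for all $i\geq1$
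(Theorem~\ref{main}). This is a counterpart of the regularity theorem of Church
and Ellenberg for FI-modules \cite{CE}. It follows that $\Ext^i$ is stable as
soon as $|F|\geq\beta(n)+i$, and the two doubly exponential bounds drop to
$\beta(n)$ and $\beta(n)+1$ (Theorem~\ref{stabilization}).

For every $n\geq3$, every $i$ and every $k\neq0$, the bounds for subfunctors,
resolutions and $\Ext^i$ cannot be lowered even by one (Theorem~\ref{optimal}).
We have no closed formula for the maximum $\beta(n)$, but we prove in
Theorem~\ref{size} that
$$\beta(n)=2\binom{n}{\lfloor n/2\rfloor}+O(2^n/n)\;.$$
Over a field, we also find the optimal bounds for resolutions in terms of the
growth rate of $\dim M(X)$ (Theorem~\ref{growth}).

The main new tool is an explicit finite complex attached to each lattice $T$.
It is a right resolution of a functor $K_T$, and it removes one element of $T$
at each step (Theorem~\ref{exactness}). Every functor generated in some degree
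has a finite filtration built from the functors $K_T$, and the complex controls
the extensions between them.

The proofs use only standard homological algebra and elementary facts recalled
in Section~\ref{S-prelim}, but several ingredients come from earlier work. The
functors $F_T$ and $F_T/H_T$ were introduced in \cite{BT2}. The functors $K_T$
play the role of the fundamental functors of Bouc and Th\'evenaz. In
particular, the description and the dimensions of the simple functors which
follow from Theorem~\ref{KTV} are the main results of \cite{BT3}, obtained here
by another method and with another labelling. The number $|T|-u(T)$ counts the
germs of $T$ in the sense of Bouc \cite{Bo}, who also announced there a
filtration of $F_T$ by fundamental functors; Proposition~\ref{serre} contains a
form of that statement. Over a field, the vanishing of higher extensions
between the functors $F_T$ is due to El Allaoui \cite{EA}, and
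Proposition~\ref{ext-F} is a variant with arbitrary coefficients. The counting
argument of Section~\ref{S-size} is modelled on Kleitman's bound for union-free
families \cite{Kl}.

\section{Functors and lattices}\label{S-prelim}

In this section, we fix the notation. The commutative ring $k$ is arbitrary
unless otherwise stated, and unadorned tensor products are over $k$. We write
$[n]=\{1,\dots,n\}$, and $2^X$ denotes the lattice of subsets of $X$.

As in \cite{BT1}, $\CC(Y,X)$ is the set of subsets of $Y\times X$, viewed as
morphisms from $X$ to $Y$, and $\CR_X=k\CC(X,X)$. The category of
correspondence functors is $\CF_k$, and $\Hom$ and $\Ext$ without subscripts
refer to it.

\begin{definition}
A functor is \emph{free of degree $n$} if it is a direct sum of copies of the
projective functor $k\CC(-,[n])$. It is \emph{generated in degree $n$} if it is
a quotient of a free functor of degree $n$. It has \emph{bounded type} if it is
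generated in some degree.
\end{definition}

If $n\leq m$, then $[n]$ is a retract of $[m]$ in $\CC$
\cite[Lemma~3.4]{BT1}. Hence a free functor of degree $n$ is a direct summand
of one of degree $m$, generation in degree $n$ implies generation in degree
$m$, and $M([m])=0$ implies $M([n])=0$.

All lattices are finite. We write $\Ji(T)$ for the set of join-irreducible
elements of a lattice $T$, that is, the elements $j$ with exactly one lower
cover $j_*$. Dually, $\Mi(T)$ is the set of elements $m$ with exactly one upper
cover $m^*$. Every element is a join of elements of $\Ji(T)$ and a meet of
elements of $\Mi(T)$. The words \emph{join-morphism}, \emph{join-closed} and
\emph{meet-closed} always include the empty join or meet. A join-morphism
$f:A\to T$ has a right adjoint $f^\dagger:T\to A$, characterized by
$f(a)\leq t\Leftrightarrow a\leq f^\dagger(t)$, and $f^\dagger$ preserves
meets. A lattice \emph{embeds} in $T$ if it is isomorphic to a subset of $T$
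with the induced order. A map $\varphi:X\to T$ \emph{reaches} a subset $A$ of
$T$ if $A\subseteq\varphi(X)$.

Following \cite{BT2}, let $F_T(X)=(kT)^{\otimes X}$ be the free $k$-module on
the maps $\varphi:X\to T$, with $R\in\CC(Y,X)$ acting by
$$(R\varphi)(y)=\bigvee_{(y,x)\in R}\varphi(x)\;.$$
Then $F_{2^E}\cong k\CC(-,E)$, and a join-morphism $A\to T$ induces a morphism
$F_A\to F_T$. The maps which do not reach $\Ji(T)$ are those whose image does
not generate $T$ under joins. They span a subfunctor $H_T$, and we set
$$\nabla_T=F_T/H_T\;.$$
The maps reaching $\Ji(T)$ form a basis of $\nabla_T(X)$.

\begin{lemma}\label{basic}
Let $T$ and $G$ be lattices.
\begin{enumerate}
\item $F_T$ has a finite filtration, $k$-split on each evaluation, whose
quotients are the functors $\nabla_A$ for the join-closed subsets $A$ of $T$.
\item $G$ embeds in $T$ if and only if there is a surjective join-morphism
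$A\to G$ for some join-closed subset $A$ of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The join-closed subset generated by the image of $R\varphi$ is contained in
the one generated by the image of $\varphi$. It suffices to list the
join-closed subsets by increasing cardinality and to sort the maps accordingly.

(b) If $f:A\to G$ is surjective, then $f^\dagger$ is an embedding. Conversely,
let $G\subseteq T$ and $A=\{\bigvee^TS\mid S\subseteq G\}$, where the
superscript shows in which lattice the join is taken. Put
$f(a)=\bigvee^G\{g\in G\mid g\leq a\}$. Since $\bigvee^TS\leq\bigvee^GS$, we
have $f(\bigvee^TS)=\bigvee^GS$. Thus $f$ is a surjective join-morphism.
\end{proof}

We also use the M\"obius basis $(e_t)_{t\in T}$ of $kT$ (see \cite{So}), defined
by the equations $t=\sum_{t'\geq t}e_{t'}$. Note that $e_m=m-m^*$ for
$m\in\Mi(T)$. The elements $e_\chi=\bigotimes_{y\in Y}e_{\chi(y)}$, for
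$\chi:Y\to T$, form a basis of $F_T(Y)$. We write $\bar e_\chi$ for the image of
$e_\chi$ in $\nabla_T(Y)$.

\begin{lemma}\label{moebius}
If $f:A\to T$ is a join-morphism and $a\in A$, then
$f(e_a)=\sum_{f^\dagger(t)=a}e_t$.
\end{lemma}

\begin{proof}
We have $\sum_{a'\geq a}f(e_{a'})=f(a)=\sum_{f^\dagger(t)\geq a}e_t$ for all $a$.
Apply M\"obius inversion.
\end{proof}

\section{Threads and contractions}

We now introduce the invariant $u(T)$, together with a way of shrinking a
lattice which lowers this invariant slowly.

\begin{definition}\label{def-thread}
Let $T$ be a lattice.
\begin{enumerate}
\item A \emph{link} is a pair $(m,j)\in\Mi(T)\times\Ji(T)$ such that $j$ covers
$m$. Each element is the lower end of at most one link and the upper end of at
most one link. So $T$ is partitioned into maximal sequences $c_1<\dots<c_r$,
with $r\geq1$, whose consecutive terms are linked. We call them \emph{threads}.
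\item A thread is \emph{active} if $c_1\notin\Ji(T)$ and $c_r\in\Mi(T)$.
\item $U(T)$ is the union of $\Ji(T)$ and all the active threads, and
$u(T)=|U(T)|$. Thus $u(T)$ is $|\Ji(T)|$ plus the number of active threads.
\item $\Lambda_n$ is the class of lattices which embed in $2^{[n]}$, and
$$\beta(n)=\max\{u(T)\mid T\in\Lambda_n\}\;.$$
\end{enumerate}
\end{definition}

Active threads are contained in $\Mi(T)$, so
$\Ji(T)\subseteq U(T)\subseteq\Ji(T)\cup\Mi(T)$.

\begin{lemma}\label{threads}
Let $T$ be a lattice.
\begin{enumerate}
\item If an element outside a thread is greater (respectively smaller) than one
element of the thread, then it is greater (respectively smaller) than all of
them.
\item If $T$ is totally ordered, it has no active thread and $u(T)=|T|-1$.
Otherwise $u(T)\leq|T|-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $t>c_l$ and $l<r$, then $t\geq c_l^*=c_{l+1}$. The other case is dual.

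(b) Let $c$ be the greatest element of the thread of $\hat0$. By (a), all
elements outside this thread are greater than $c$. If $c$ were in $\Mi(T)$,
then $c^*$ would be the least of them and $(c,c^*)$ would be a link, which is
impossible. So this thread is not active and $\hat0\notin U(T)$. Dually, the
least element of the thread of $\hat1$ is not in $\Ji(T)$. It is not in $U(T)$
either, because $\hat1\notin\Mi(T)$. Finally, by (a), these two threads coincide
if and only if $T$ is totally ordered.
\end{proof}

In particular $n\leq\beta(n)<2^n$.

\begin{notation}\label{contraction}
Let $C_1,\dots,C_\nu$ be the active threads of $T$, with
$C_s=\{c_{s,1}<\dots<c_{s,r_s}\}$. For $a=(a_1,\dots,a_\nu)$ with
$0\leq a_s\leq r_s$, we set
$$T_a=T-\{c_{s,l}\mid 1\leq s\leq\nu,\ l>a_s\}\;.$$
Only meet-irreducible elements are removed, so $T_a$ is meet-closed in $T$ and
is a lattice. We call it a \emph{contraction} of $T$ of \emph{codimension}
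$|T|-|T_a|$.
\end{notation}

\begin{lemma}\label{irreducibles}
Let $T_a$ be a contraction of $T$ of codimension $q$.
\begin{enumerate}
\item $\Ji(T_a)=\Ji(T)\cap T_a$, and each of these elements has the same lower
cover in $T_a$ as in $T$.
\item If $a_s\geq1$, then $C_s\cap T_a$ is an active thread of $T_a$. In
particular, the upper cover of $c_{s,a_s}$ in $T_a$ is not in $\Ji(T)$.
\item $u(T)\leq u(T_a)+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j\in\Ji(T)\cap T_a$. If $j_*$ had been removed, then $(j_*,j)$ would be
a link and $j$ would have been removed too. So $j_*\in T_a$ and
$j\in\Ji(T_a)$.

Conversely, let $t\in\Ji(T_a)$, with lower cover $t'$ in $T_a$, and suppose that
$t\notin\Ji(T)$. The set $Z=\{x\in T\mid x\leq t,\ x\not\leq t'\}$ meets $T_a$
only in $t$. A minimal element $x$ of $Z$ lies in $\Ji(T)$, hence differs from
$t$. Therefore $x=c_{s,l}$ for some $s$ and some $l>a_s$, with $l\geq2$. By
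minimality $c_{s,l-1}\leq t'$, while $c_{s,l-1}^*=x\not\leq t'$. Thus
$t'=c_{s,l-1}$. This determines $x$, so $x$ is the least element of $Z$.

Since $t>x$ and $t\in T_a$, we have $t\notin C_s$, hence $t\geq c_{s,r_s}^*$. By
maximality of the thread, $c_{s,r_s}^*$ has a lower cover $z\neq c_{s,r_s}$ in
$T$. By Lemma~\ref{threads}, $z$ is incomparable with every element of $C_s$.
Then $z\in Z$ but $z\not\geq x$, a contradiction.

(b) Meets in $T_a$ are computed in $T$, so $C_s\cap T_a\subseteq\Mi(T_a)$. By
(a), consecutive elements of $C_s\cap T_a$ are still linked and
$c_{s,1}\notin\Ji(T_a)$. Let $w$ be the upper cover of $c_{s,a_s}$ in $T_a$. If
$w$ were join-irreducible, then $(c_{s,a_s},w)$ would be a link of $T$ by (a).
This is impossible because $w\notin C_s$.

(c) By (a) and (b), $U(T)\cap T_a\subseteq U(T_a)$.
\end{proof}

\begin{example}\label{cube}
The lattice $2^{[3]}$ has no link. Each of its three coatoms forms an active
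thread, so $u(2^{[3]})=6$. There are eight contractions, the smallest being the
lattice with five elements and three atoms. Using Lemma~\ref{threads}, we find
$\beta(n)=0,1,2,6$ for $n=0,1,2,3$.
\end{example}

\section{The contraction complex}

In this section, we assemble the functors $\nabla_{T_a}$ into a complex and
compute its cohomology. We keep Notation~\ref{contraction}.

Suppose that $a_s\geq1$, and let $a-\varepsilon_s$ be obtained from $a$ by
lowering $a_s$ by one. For $1\leq i\leq a_s$, let
$\delta_{s,i}:T_{a-\varepsilon_s}\to T_a$ send $c_{s,l}$ to $c_{s,l+1}$ for
$i\leq l<a_s$ and fix all other elements. By Lemma~\ref{threads}, this is an
isomorphism of posets onto the meet-closed subset $T_a-\{c_{s,i}\}$. Hence it is
the right adjoint of a join-morphism
$$\pi_{s,i}:T_a\longrightarrow T_{a-\varepsilon_s}\;.$$
Explicitly, $\pi_{s,i}$ fixes the elements outside $C_s$, and
$$\pi_{s,i}(c_{s,l})=\begin{cases}
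c_{s,l-1}&\text{if } l>i,\\
w&\text{if } l=i=a_s,\\
c_{s,l}&\text{otherwise,}\end{cases}$$
where $w$ is the upper cover of $c_{s,a_s}$ in $T_a$. We have
$\delta_{s,l}\delta_{s,i}=\delta_{s,i}\delta_{s,l-1}$ for $i<l$, and maps
$\delta$ belonging to different threads commute. Passing to adjoints, we see
that the morphisms
$$\partial_s=\sum_{i=1}^{a_s}(-1)^{i-1}\pi_{s,i}\;:\;
F_{T_a}\longrightarrow F_{T_{a-\varepsilon_s}}$$
satisfy $\partial_s^2=0$ and $\partial_s\partial_{s'}=\partial_{s'}\partial_s$.
We put $\partial_s=0$ if $a_s=0$.

\begin{lemma}
$\partial_s$ maps $H_{T_a}$ into $H_{T_{a-\varepsilon_s}}$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{irreducibles}. Let $\varphi:X\to T_a$ omit the value
$j\in\Ji(T_a)$. If $j\notin C_s$, then every $\pi_{s,i}\varphi$ omits $j$,
because $j\neq w$. Otherwise $j=c_{s,l}$ with $2\leq l\leq a_s$. Then
$\pi_{s,l-1}\varphi=\pi_{s,l}\varphi$, and these two terms cancel. The map
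$\pi_{s,i}\varphi$ omits $c_{s,l-1}$ if $i<l-1$, and omits $c_{s,l}$ if $i>l$. In
each case the omitted element lies in $\Ji(T_{a-\varepsilon_s})$.
\end{proof}

\begin{definition}
The \emph{contraction complex} $\nabla_T^\bullet$ is the total complex, with the
usual signs, of the functors $\nabla_{T_a}$ and the morphisms $\partial_s$. Thus
$$\nabla_T^q=\bigoplus_{|T|-|T_a|=q}\nabla_{T_a}\;,\qquad \nabla_T^0=\nabla_T\;.$$
We let $K_T\subseteq\nabla_T$ be the kernel of $\nabla_T^0\to\nabla_T^1$.
\end{definition}

Let $\Phi_T(X)$ be the set of maps $X\to T$ which reach $U(T)$. Let
$p:\nabla_T(X)\to k\Phi_T(X)$ be the projection which kills all other maps.

\begin{theorem}\label{exactness}
For every finite set $X$, the map $p$ restricts to an isomorphism
$K_T(X)\cong k\Phi_T(X)$. For every $k$-module $W$, the sequence
$$0\to W\otimes K_T\to W\otimes\nabla_T^0\to W\otimes\nabla_T^1\to
W\otimes\nabla_T^2\to\cdots$$
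is exact.
\end{theorem}

\begin{proof}
View $k\Phi_T(X)$ as a complex concentrated in degree $0$. It suffices to show
that $p:\nabla_T^\bullet(X)\to k\Phi_T(X)$ is a quasi-isomorphism, because a
quasi-isomorphism of bounded complexes of free modules is a homotopy
equivalence.

For $t\in T$, let $\ell(t)$ be the number of elements of $T$ which are less than
or equal to the greatest element of the thread of $t$ in $T$. Give a map
$\varphi:X\to T_a$ the weight $\sum_{x\in X}\ell(\varphi(x))$. The function
$\ell$ is constant on $C_s$, and $\ell(w)>\ell(c_{s,a_s})$ by
Lemma~\ref{threads}. So $\pi_{s,i}$ preserves the weight of $\varphi$, except
when $i=a_s$ and $\varphi$ takes the value $c_{s,a_s}$, in which case the weight
increases. For a basis element $\varphi$ of $\nabla_{T_a}(X)$, the value
$c_{s,a_s}$ is taken if and only if $\varphi^{-1}(C_s)\neq\emptyset$. The weight
defines finite filtrations of both complexes, and we may pass to the associated
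graded complexes.

The graded differential preserves the sets $X_s=\varphi^{-1}(C_s)$. It also
preserves the restriction of $\varphi$ to the complement of their union, which
is a map reaching $\Ji(T)-\bigcup_sC_s$. Fixing these data gives a direct
summand
$$D(X_1,r_1)\otimes\dots\otimes D(X_\nu,r_\nu)\;,$$
where the complex $D=D(Y,r)$ is as follows. For $0\leq b\leq r$, its term $D_b$
in degree $r-b$ has as a basis the maps $Y\to[b]$ which reach $\{2,\dots,b\}$,
all other maps being read as zero. If $Y\neq\emptyset$, the differential is
$d=\sum_{i=1}^{b-1}(-1)^{i-1}\pi_i$, where $\pi_i:[b]\to[b-1]$ is the monotone
surjection identifying $i$ and $i+1$. If $Y=\emptyset$, the only nonzero terms
are $D_1=D_0=k$, and $d$ is the identity.

Write $D_b=D'_b\oplus D''_b$, where $D'_b$ is spanned by the surjective maps and
$D''_b$ by the other basis elements. Note that $D''_0=0$. For $b\geq1$, the
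component $D''_b\to D'_{b-1}$ of $d$ is bijective. This is clear if
$Y=\emptyset$. If $Y\neq\emptyset$ and $b=1$, both sides are zero. If
$Y\neq\emptyset$ and $b\geq2$, then $\varphi\mapsto\pi_1\varphi$ is a bijection
from the maps with image $\{2,\dots,b\}$ to the surjections onto $[b-1]$, while
$\pi_i\varphi$ omits $1$ for $i\geq2$.

It follows that the kernel of the projection $D\to D'_r$ is the direct sum of
the acyclic complexes $D''_b\to d(D''_b)$. So this projection is a homotopy
equivalence. On the summand above, $p$ is the tensor product of these
projections, and the result follows.
\end{proof}

\section{The functors $K_{T,V}$}

Our next goal is to find all subfunctors of $K_T$. We first need generators for
its evaluations. They are obtained by a device borrowed from the Dold--Kan
normalization.

\begin{lemma}\label{span}
Let $Y$ be a finite set.
\begin{enumerate}
\item If $\chi:Y\to T_a$ reaches $\Mi(T_a)$, then
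$\bar e_\chi\in\nabla_{T_a}(Y)$ is a cocycle of $\nabla_T^\bullet(Y)$.
\item $K_T(Y)$ is spanned by the elements $\bar e_\chi$, where $\chi:Y\to T$
reaches $\Mi(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $c_{s,i}\in\Mi(T_a)$ is not in the image of $\delta_{s,i}$. By
Lemma~\ref{moebius}, $\pi_{s,i}$ kills $e_{c_{s,i}}$, hence also $e_\chi$.

(b) By (a) and Theorem~\ref{exactness}, it is enough to show that the images of
these elements under $p$ span $k\Phi_T(Y)$. We regard $p$ as defined on $F_T(Y)$.

Say that $m\in\Mi(T)$ is of the first kind if its thread is contained in $U(T)$,
and of the second kind otherwise. In the second case, the greatest element of
the thread is not in $\Mi(T)$, so $(m,m^*)$ is a link. Let $\rho_m:T\to T$ send
$m$ to $m^*$ in the first case, send $m^*$ to $m$ in the second case, and fix all
other elements. It acts $k$-linearly on $F_T(Y)$ by composition. The image of
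$\rho_m$ omits an element of $U(T)$, so $p\rho_m=0$.

Let $I_m$ be the kernel of $(kT)^{\otimes Y}\to(kT/ke_m)^{\otimes Y}$. It is
spanned by the $e_\chi$ with $m\in\chi(Y)$. Since $e_m=m-m^*$, the image of
$1-\rho_m$ lies in $I_m$.

List $\Mi(T)$ as $m_1,\dots,m_z$, beginning with the elements of the first kind,
larger ones before smaller ones, and ending with those of the second kind,
smaller ones before larger ones. We claim that $\rho_m$ fixes $l$ and $l^*$
whenever $l$ precedes $m$. If $m$ is of the first kind, this holds because
$l\not\leq m$. Let $m$ be of the second kind. Then $m^*\neq l^*$, because $m^*$
has only one lower cover. Also $m^*\neq l$, because $m^*$ is a larger element of
the thread of $m$. This proves the claim. It follows that $\rho_m$ fixes $e_l$
and preserves $I_l$.

Consequently $\theta=(1-\rho_{m_z})\cdots(1-\rho_{m_1})$ takes values in
$\bigcap_mI_m$, which is the span of the $e_\chi$ with $\chi$ reaching $\Mi(T)$.
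Since $p\theta=p$, we are done.
\end{proof}

Let $\Gamma=\Aut(T)$. It acts on the left on $F_T$ and $\nabla_T$, with
$ge_\chi=e_{g\chi}$, so it preserves $K_T$ by Lemma~\ref{span}. It acts freely on
the set of maps reaching $\Ji(T)$.

\begin{lemma}\label{units}
Let $\psi:X\to T$ reach $\Ji(T)$ and let $\chi:Y\to T$ reach $\Mi(T)$. There
exists $\alpha\in k\CC(Y,X)$ such that, for every $\varphi:X\to T$,
$$\alpha\varphi=\begin{cases}
ge_\chi&\text{if }\varphi=g\psi\text{ with }g\in\Gamma,\\
0&\text{if }\varphi\notin\Gamma\psi.\end{cases}$$
\end{lemma}

\begin{proof}
A map $\varphi$ extends to a join-morphism $\hat\varphi:2^X\to T$, with right
adjoint $\varphi^\dagger(t)=\{x\mid\varphi(x)\leq t\}$. Under the identification
$k\CC(Y,X)=(k2^X)^{\otimes Y}$, we have
$\alpha\varphi=\hat\varphi^{\otimes Y}(\alpha)$. Take
$\alpha=e_{\psi^\dagger\chi}$. By Lemma~\ref{moebius},
$$\alpha\varphi=\sum_{\chi'\,:\;\varphi^\dagger\chi'=\psi^\dagger\chi}e_{\chi'}\;.$$
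Note that $\psi^\dagger$ is injective, since $\hat\psi$ is surjective. If the sum
is not empty, then $\varphi^\dagger(T)$ contains $\psi^\dagger(\Mi(T))$, hence
contains $\psi^\dagger(T)$ by taking meets. Comparing cardinalities, we see that
$\varphi^\dagger$ and $\psi^\dagger$ are injective meet-preserving maps with the
same image. So $\psi^\dagger=\varphi^\dagger g$ for some $g\in\Gamma$, which means
that $\varphi=g\psi$. Conversely, if $\varphi=g\psi$, the sum has the single term
$\chi'=g\chi$.
\end{proof}

\begin{notation}
For a right $k\Gamma$-module $V$, we set $K_{T,V}=V\otimes_{k\Gamma}K_T$.
\end{notation}

\begin{theorem}\label{KTV}
Let $T$ be a lattice and $V$ a right $k\Gamma$-module.
\begin{enumerate}
\item $K_T(X)$ is a free $k\Gamma$-module of rank $|\Phi_T(X)|/|\Gamma|$. In
particular, $V\mapsto K_{T,V}$ is exact.
\item If $V\neq0$, then $K_{T,V}(X)\neq0$ if and only if $|X|\geq u(T)$.
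\item The subfunctors of $K_{T,V}$ are the functors $K_{T,V'}$, where $V'$ is a
submodule of $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
The isomorphism of Theorem~\ref{exactness} commutes with $\Gamma$, and this gives
(a) and (b).

(c) Choose representatives $\psi_i$ of the orbits of $\Gamma$ on $\Phi_T(X)$, and
let $\kappa_i\in K_T(X)$ satisfy $p(\kappa_i)=\psi_i$. The $\kappa_i$ form a
$k\Gamma$-basis. By Lemmas~\ref{span} and~\ref{units}, for every index $j$ and
every $\eta\in K_T(Y)$, some $\alpha\in k\CC(Y,X)$ sends $\kappa_j$ to $\eta$ and
the other $\kappa_i$ to zero.

Given a subfunctor $N$, let $V'$ be the submodule of all $v\in V$ such that
$v\otimes\eta\in N(Y)$ for all $Y$ and all $\eta\in K_T(Y)$. Then
$K_{T,V'}\subseteq N$. If $\sum_iv_i\otimes\kappa_i\in N(X)$, applying the
elements $\alpha$ above shows that each $v_j$ lies in $V'$. So $N=K_{T,V'}$.
\end{proof}

\section{Bounded type}

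In this section, we show that the functors $K_{T,V}$ can take the place of
composition factors over an arbitrary ring.

\begin{definition}
A class $\Lambda$ of lattices is \emph{closed} if it contains every lattice which
embeds in one of its members. In that case, $\CS(\Lambda)$ is the class of
functors having a finite filtration with quotients of the form $K_{T,V}$, where
$T\in\Lambda$.
\end{definition}

\begin{proposition}\label{serre}
Let $\Lambda$ be a closed class.
\begin{enumerate}
\item $\CS(\Lambda)$ is stable under subfunctors, quotients and extensions.
\item $W\otimes F_T\in\CS(\Lambda)$ for every $T\in\Lambda$ and every $k$-module
$W$.
\item Let $M\in\CS(\Lambda)$, and let $F$ be a finite set with $|F|\geq u(T)$ for
all $T\in\Lambda$. Then $M$ is generated by $M(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This follows from Theorem~\ref{KTV}.

(b) We have $W\otimes K_T=K_{T,W\otimes k\Gamma}$. Induction on $|T|$, using (a)
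and the exact sequence
$0\to W\otimes K_T\to W\otimes\nabla_T\to W\otimes\nabla^1_T$, shows that
$W\otimes\nabla_T\in\CS(\Lambda)$ for all $T\in\Lambda$. Now apply
Lemma~\ref{basic}(a).

(c) The quotient of $M$ by the subfunctor generated by $M(F)$ lies in
$\CS(\Lambda)$ and vanishes at $F$. It is zero by Theorem~\ref{KTV}(b).
\end{proof}

\begin{theorem}\label{subfunctors}
Let $k$ be any commutative ring and let $M$ be generated in degree~$n$.
\begin{enumerate}
\item $M\in\CS(\Lambda_n)$.
\item Every subfunctor of $M$ is generated in degree $\beta(n)$.
\item If $|F|\geq\beta(n)$, evaluation at $F$ is an isomorphism from the lattice
of subfunctors of $M$ to the lattice of $\CR_F$-submodules of $M(F)$.
\item If the $k$-module $M([n])$ is noetherian, artinian, or of finite length,
then the functor $M$ has the same property.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $M$ is a quotient of $M([n])\otimes F_{2^{[n]}}$, parts (a) and (b) follow
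from Proposition~\ref{serre}. The map in (c) is injective by (b). It is
surjective because a submodule of $M(F)$ is the value at $F$ of the subfunctor
which it generates. Finally, $M(F)$ is a quotient of a finite direct sum of
copies of the $k$-module $M([n])$, so (d) follows from (c).
\end{proof}

Part (d) contains both the finite length theorem and the noetherian theorem of
\cite{BT1}.

\section{Vanishing of extensions}

We now prove that the terms of the contraction complex are acyclic for the
functors which concern us. We begin with a known property of cosimplicial sets
(compare \cite{Bs}), whose proof is included for completeness. For a set $Z$,
we write $W[Z]=W\otimes kZ$.

\begin{lemma}\label{cosimplicial}
Let $Z^\bullet$ be a cosimplicial set, let $Z'=\{z\in Z^0\mid d^0z=d^1z\}$, and let
$W$ be a $k$-module. The cohomology of $W[Z^\bullet]$, with differential
$\sum_i(-1)^id^i$, is $W[Z']$, concentrated in degree $0$.
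\end{lemma}

\begin{proof}
Call an element primitive if it is not in the image of a coface map. Each
element of $Z^q$ has the form $\delta y$, with $y\in Z^m$ primitive and
$\delta:\{0,\dots,m\}\to\{0,\dots,q\}$ strictly increasing. Suppose that
$\delta y=\delta'y'$ are two such expressions. For every monotone retraction
$\sigma$ of $\delta$, we have $y=\sigma\delta'y'$, so $\sigma\delta'$ is
surjective. By symmetry, $y$ and $y'$ have the same degree, so that
$\sigma\delta'$ is the identity and $y=y'$. Thus $\delta$ and $\delta'$ have the
same monotone retractions.

If $m\geq1$, this forces $\delta=\delta'$, because a retraction of $\delta$ can
jump from $i$ to $i+1$ at any place between $\delta(i)$ and $\delta(i+1)$, and
nowhere else. If $m=0$ and $\delta\neq\delta'$, a monotone map to $\{0,1\}$
separating $\delta(0)$ from $\delta'(0)$ shows that $y\in Z'$. Conversely, if
$y\in Z'$, then $\delta y$ depends only on $q$.

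The complex is therefore a direct sum indexed by the primitive elements $y$.
For $y\in Z'$, the summand is
$W\xrightarrow{0}W\xrightarrow{1}W\xrightarrow{0}\cdots$. For any other
primitive $y\in Z^m$, encode $\delta$ by the lengths $n_0,\dots,n_{m+1}$ of the
gaps of its image. The differential raises $n_l$ by one with coefficient
$(-1)^{l+n_0+\dots+n_{l-1}}$ if $n_l$ is even, and with coefficient $0$ if $n_l$
is odd. Up to a shift, the summand is thus the tensor product of $W$ and $m+2$
contractible complexes
$k\xrightarrow{\pm1}k\xrightarrow{0}k\xrightarrow{\pm1}\cdots$.
\end{proof}

Let $\Sur(A,L)$ be the set of surjective join-morphisms from $A$ to $L$.

\begin{proposition}\label{ext-F}
Let $A$ and $L$ be lattices and let $W$ be a $k$-module. Then
$\Hom(F_A,W\otimes\nabla_L)\cong W[\Sur(A,L)]$, and
$\Ext^q(F_A,W\otimes\nabla_L)=0$ for $q>0$.
\end{proposition}

\begin{proof}
The functor $X\mapsto2^X$ is left adjoint to the forgetful functor from lattices
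and join-morphisms to finite sets. Let $B_\bullet\to A$ be the associated
simplicial resolution \cite[Section~8.6]{We}, so that $B_0=2^A$ and
$B_{q+1}=2^{B_q}$. As an augmented simplicial set it has an extra degeneracy,
and so does $B_\bullet^X\to A^X$ for every $X$. Hence $A$ is the coequalizer of
$B_1\rightrightarrows B_0$, and $F_{B_\bullet}\to F_A$ is a projective resolution.

By Yoneda's lemma, $\Hom(F_{B_q},W\otimes\nabla_L)=W[\Sur(B_q,L)]$, and the
differential is the alternating sum of the compositions with the face maps. Let
$Z^q$ be the set of all join-morphisms $B_q\to L$. The face maps are surjective,
so $W[Z^\bullet]$ splits as a direct sum of complexes according to the image in
$L$. Our complex is the summand for which this image is $L$. Now apply
Lemma~\ref{cosimplicial}, where $Z'$ is the set of join-morphisms $A\to L$.
\end{proof}

\begin{corollary}\label{orthogonal}
Let $\Lambda$ be a closed class, $M\in\CS(\Lambda)$, and $L\notin\Lambda$. Then
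$\Ext^q(M,W\otimes\nabla_L)=0$ for all $q\geq0$ and all $k$-modules $W$.
\end{corollary}

\begin{proof}
Let $\mathcal X$ be the class of functors $M$ for which all these groups vanish.
It is stable under direct sums. If it contains two terms of a short exact
sequence, it contains the third. By dimension shifting, it also contains every
functor having a left resolution by members of $\mathcal X$.

Let $A\in\Lambda$. By Lemma~\ref{basic}(b), $\Sur(A,L)$ is empty, so
$F_A\in\mathcal X$. Lemma~\ref{basic}(a) and induction on $|A|$ give
$\nabla_A\in\mathcal X$. The finite resolution of Theorem~\ref{exactness} then
gives $K_A\in\mathcal X$. By Theorem~\ref{KTV}(a), a free resolution of $V$ yields
a left resolution of $K_{A,V}$ by direct sums of copies of $K_A$. So
$K_{A,V}\in\mathcal X$, and therefore $\CS(\Lambda)\subseteq\mathcal X$.
\end{proof}

\begin{theorem}\label{vanishing}
Let $\Lambda$ be a closed class, $M\in\CS(\Lambda)$, and $i\geq0$. Let $T$ be a
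lattice such that no contraction of $T$ of codimension less than $i$ belongs to
$\Lambda$.
\begin{enumerate}
\item $\Ext^q(M,K_{T,V})=0$ for all $q<i$ and all $V$.
\item $\Ext^i(M,K_T)\cong\Hom(M,Z^i_T)$, where $Z^i_T$ is the kernel of
$\nabla^i_T\to\nabla^{i+1}_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{orthogonal}, $\Ext^*(M,W\otimes\nabla_T^q)=0$ for $q<i$.
Dimension shifting along the sequence of Theorem~\ref{exactness} gives (b), and
shows that $\Ext^q(M,W\otimes K_T)=0$ for $q<i$.

The map $v\mapsto\sum_{g\in\Gamma}vg^{-1}\otimes g$ embeds $V$ in
$V\otimes k\Gamma$, where $\Gamma$ acts on the second factor. If $V''$ is its
cokernel, we obtain an exact sequence
$$0\to K_{T,V}\to V\otimes K_T\to K_{T,V''}\to0\;.$$
Part (a) follows by induction on $q$, for all $V$ at once.
\end{proof}

\section{Resolutions and stabilization results}

We first turn the vanishing theorem into a statement about resolutions.

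\begin{proposition}\label{resolution}
Let $\Lambda$ be a closed class. Let $0\leq d_0\leq d_1\leq\cdots$ be integers
such that $u(T)\leq d_i$ whenever $T$ has a contraction of codimension at most
$i$ in $\Lambda$. Then every $M\in\CS(\Lambda)$ has a resolution
$P_\bullet\to M$ with $P_i$ free of degree $d_i$. If $k$ is noetherian and $M$ is
finitely generated, each $P_i$ can be chosen finitely generated.
\end{proposition}

\begin{proof}
Proposition~\ref{serre}(c) provides $P_0$. Let $i\geq1$, suppose that
$P_0,\dots,P_{i-1}$ have been constructed, and let $\Omega\subseteq P_{i-1}$ be
the kernel of the last map. Let $N$ be the quotient of $\Omega$ by the
subfunctor generated by $\Omega([d_i])$. We must show that $N=0$.

As a subquotient of $P_{i-1}$, the functor $N$ has a finite filtration with
quotients $K_{T,V}$, where $V\neq0$ (Theorem~\ref{subfunctors} and
Proposition~\ref{serre}). Since $N([d_i])=0$, each lattice $T$ which occurs
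satisfies $u(T)>d_i$. So it has no contraction of codimension at most $i$ in
$\Lambda$, and Theorem~\ref{vanishing} gives $\Ext^i(M,N)=0$. Moreover
$\Hom(P_{i-1},N)=0$, because $N([d_{i-1}])=0$. The exact sequence
$$\Hom(P_{i-1},N)\to\Hom(\Omega,N)\to\Ext^i(M,N)$$
shows that $\Hom(\Omega,N)=0$, hence $N=0$.

Under the last hypothesis, $M([d_0])$ and the successive modules $\Omega([d_i])$
are finitely generated over $k$, so finitely many generators suffice at each
step.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $k$ be any commutative ring and let $M$ be generated in degree $n$. There is
a projective resolution
$$\cdots\to P_2\to P_1\to P_0\to M\to0$$
in which $P_0$ is free of degree $n$ and $P_i$ is free of degree $\beta(n)+i-1$
for every $i\geq1$. If $k$ is noetherian and $M$ is finitely generated, each
$P_i$ can be chosen finitely generated.
\end{theorem}

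\begin{proof}
Choose a surjection $P_0\to M$, with $P_0$ finitely generated if $M$ is. Its
kernel lies in $\CS(\Lambda_n)$, and under the last hypothesis it is finitely
generated by Theorem~\ref{subfunctors}. By Lemma~\ref{irreducibles}(c),
Proposition~\ref{resolution} applies to this kernel with $d_i=\beta(n)+i$.
\end{proof}

For an $\CR_F$-module $W$, recall from \cite[Section~2]{BT1} the functor
$L_{F,W}=k\CC(-,F)\otimes_{\CR_F}W$, its largest subfunctor $J_{F,W}$ vanishing at
$F$, and the quotient $S_{F,W}=L_{F,W}/J_{F,W}$. The functor $W\mapsto L_{F,W}$ is
left adjoint to evaluation at $F$.

\begin{theorem}\label{stabilization}
Let $k$ be any commutative ring, let $M$ be generated in degree $n$, and let $F$
be a finite set.
\begin{enumerate}
\item If $|F|\geq\beta(n)+i$, the evaluation map
$$\Ext^i(M,N)\to\Ext^i_{\CR_F}\big(M(F),N(F)\big)$$
is bijective for every correspondence functor $N$.
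\item If $|F|\geq\beta(n)$, the counit $L_{F,M(F)}\to M$ is an isomorphism and
$J_{F,M(F)}=0$. Hence $M\cong S_{F,M(F)}$.
\item If $i\geq1$ and $|F|\geq\beta(n)+i$, then
$\Tor_i^{\CR_F}\big(k\CC(X,F),M(F)\big)=0$ for every finite set $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $|F|\geq\beta(n)+i$ and take the resolution of Theorem~\ref{main}. For
$j\leq i+1$, the functor $P_j$ is a direct summand of a direct sum of copies of
$k\CC(-,F)$. Hence $P_j(F)$ is a projective $\CR_F$-module, and the natural maps
$$\Hom(P_j,N)\to\Hom_{\CR_F}\big(P_j(F),N(F)\big)\;,\qquad
k\CC(X,F)\otimes_{\CR_F}P_j(F)\to P_j(X)$$
are bijective. Since $P_\bullet(F)$ resolves $M(F)$, the first map gives (a). The
second gives (c) and, for $i=0$, the first assertion of (b). Then $J_{F,M(F)}$ is
a subfunctor of $M$ vanishing at $F$, so it is zero by
Theorem~\ref{subfunctors}.
\end{proof}

\section{The size of $\beta(n)$}\label{S-size}

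In this section, $n\geq3$ and $h=\lceil n/2\rceil$. We first bound the number of
irreducible elements.

\begin{lemma}\label{kleitman}
If $T\in\Lambda_n$, then $|\Ji(T)|$ and $|\Mi(T)|$ are at most
$$\gamma(n):=\binom nh+\frac1{n+1}\sum_{s=2}^{h}\binom{n+1}{s}\;.$$
Moreover $\gamma(n)<\binom{n+1}{h}$.
\end{lemma}

\begin{proof}
Let $T\subseteq2^{[n]}$. By complementation, it suffices to treat $\Ji(T)$. For
$j\in\Ji(T)$, choose a point $x_j\in j-j_*$. No member of $T$ strictly contained
in $j$ contains $x_j$.

Put $w_l=l\binom nl$, fix $s\geq1$, and order $[n]$ uniformly at random. For
$j\in\Ji(T)$ with $|j|\geq s$, consider the event that $j$ is an initial segment
and $x_j$ is among the first $s$ points. Its probability is $s/w_{|j|}$, and these
events are disjoint by the choice of $x_j$. Therefore
$$\sum_{j\in\Ji(T),\;|j|\geq s}\frac1{w_{|j|}}\leq\frac1s\;.$$
We have $0=w_0\leq w_1\leq\dots\leq w_h$, and $w_h$ is the largest of all the
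$w_l$. So $w_l\leq\sum_{s=1}^{\min(l,h)}(w_s-w_{s-1})$, and
$$|\Ji(T)|=\sum_j\frac{w_{|j|}}{w_{|j|}}\leq\sum_{s=1}^h\frac{w_s-w_{s-1}}s
=\binom nh+\sum_{s=1}^{h-1}\frac1{s+1}\binom ns=\gamma(n)\;.$$
Finally,
$\gamma(n)-\binom nh\leq\frac{h-1}{n+1}\binom{n+1}h<\binom n{h-1}$.
\end{proof}

\begin{theorem}\label{size}
Let $n\geq3$.
\begin{enumerate}
\item We have
$$\binom{n+1}{h}\leq\beta(n)\leq2\binom nh+\frac{2^{n+2}}{n+1}\;.$$
In particular $\beta(n)=2\binom nh+O(2^n/n)\sim2^n\sqrt{8/(\pi n)}$.
\item Every $G\in\Lambda_n$ with $u(G)=\beta(n)$ has an active thread.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The upper bound follows from $u(T)\leq|\Ji(T)|+|\Mi(T)|\leq2\gamma(n)$. Let $T$
consist of $\emptyset$, $[n]$, and all subsets of cardinality $h-1$ or $h$. This
is a lattice: the meet of two incomparable members is their intersection if it
has cardinality $h-1$, and is $\emptyset$ otherwise. The subsets of cardinality
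$h-1$ are join-irreducible. A subset of cardinality $h$ has $h\geq2$ lower
covers, and its only upper cover $[n]$ is not join-irreducible, so it forms an
active thread. Hence $u(T)\geq\binom n{h-1}+\binom nh=\binom{n+1}h$. The
asymptotic statement follows from $\binom n{h-1}\geq\frac h{h+1}\binom nh$ and
Stirling's formula.

(b) We have $|\Ji(G)|\leq\gamma(n)<\binom{n+1}h\leq u(G)$.
\end{proof}

\section{Optimality}

We now show that our bounds are attained, by making an active thread longer.
Throughout this section, $k\neq0$.

Let $G$ be a lattice with an active thread, and let $c$ be the greatest element
of this thread. For $i\geq0$, let $G^{(i)}$ be the poset obtained by subdividing
the edge from $c$ to $c^*$ in the Hasse diagram of $G$ by $i$ new elements.

\begin{lemma}\label{stretch}
Keep this notation.
\begin{enumerate}
\item $G^{(i)}$ is a lattice with an active thread, $u(G^{(i)})=u(G)+i$, and $G$
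is a contraction of $G^{(i)}$ of codimension $i$.
\item Let $\Lambda$ be a closed class containing no contraction of $G^{(i)}$ of
codimension less than $i$. If $B\in\CS(\Lambda)$ has $K_G$ as a quotient, then
$\Ext^i(B,K_{G^{(i)}})\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Meets of old elements are unchanged. The meet of a new element $y$ and an
old element $x$ is $y$ if $x\geq c^*$, and $c\wedge x$ otherwise. So $G^{(i)}$ is a
lattice. The old elements keep their numbers of upper and lower covers, the new
ones have one of each, and $c^*\notin\Ji(G)$. Hence the new elements are appended
to the thread of $c$, which remains active, and the other threads are
unaffected.

(b) By Lemma~\ref{span}, the nonzero subfunctor
$K_G\subseteq\nabla_G\subseteq\nabla^i_{G^{(i)}}$ consists of cocycles. Apply
Theorem~\ref{vanishing}(b).
\end{proof}

\begin{theorem}\label{optimal}
Let $k\neq0$, let $n\geq3$, and put $P=k\CC(-,[n])$. There is a subfunctor $B$ of
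$P$ with the following properties, where $M=P/B$.
\begin{enumerate}
\item $B$ is not generated in degree $\beta(n)-1$.
\item If $P_\bullet\to M$ is any projective resolution and $i\geq1$, then $P_i$ is
not generated in degree $\beta(n)+i-2$.
\item If $i\geq0$ and $|F|<\beta(n)+i$, there is a functor $N$ such that the
evaluation map $\Ext^i(M,N)\to\Ext^i_{\CR_F}\big(M(F),N(F)\big)$ is not bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $G\in\Lambda_n$ with $u(G)=\beta(n)$. By Lemma~\ref{basic}(b), $F_G$ is a
subquotient of $P=F_{2^{[n]}}$, hence so is $K_G$. Let $B\subseteq P$ be a
subfunctor having $K_G$ as a quotient. Since $K_G$ is nonzero and vanishes on
$[\beta(n)-1]$, we obtain (a).

By Theorem~\ref{size}(b), we can form $G^{(i)}$. Put $N_i=K_{G^{(i)}}$. This
functor vanishes on all sets with fewer than $\beta(n)+i$ elements, and in
particular on $[n]$, since $\beta(n)>n$. By Lemma~\ref{irreducibles}(c), a
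contraction $L$ of $G^{(i)}$ of codimension less than $i$ satisfies
$u(L)>\beta(n)$, so $L\notin\Lambda_n$. As $\Ext^*(P,N_i)=0$,
Lemma~\ref{stretch} yields
$$\Ext^{i+1}(M,N_i)\cong\Ext^i(B,N_i)\neq0\qquad\text{for all }i\geq0\;.$$
Thus $\Hom(P_{i+1},N_i)\neq0$, so $P_{i+1}$ is not generated in degree
$\beta(n)+i-1$. This is (b).

For (c), embed $N_i$ in an injective functor $I$. The map
$\Ext^i(M,I)\to\Ext^i(M,I/N_i)$ has cokernel $\Ext^{i+1}(M,N_i)\neq0$. The
corresponding map of $\Ext$ groups over $\CR_F$ is bijective, because $N_i(F)=0$.
Hence the evaluation map fails to be bijective for $N=I$ or for $N=I/N_i$.
\end{proof}

By adjunction, the case $i=0$ of (c) shows that the bound in
Theorem~\ref{stabilization}(b) is optimal as well.

\section{Exponential behavior}

Over a field, an exponential bound on dimensions implies finite generation
\cite[Theorem~8.7]{BT1}. We conclude by showing that the base of the exponential
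controls a whole projective resolution.

\begin{theorem}\label{growth}
Let $k$ be a field, let $b\geq1$ be an integer, and let $M$ be a correspondence
functor such that
$$\liminf_{x\to\infty}\big(\dim M([x])\big)^{1/x}<b+1\;.$$
\begin{enumerate}
\item $M$ has a resolution by finitely generated functors $P_i$, where $P_0$ is
free of degree $b-1$ and $P_i$ is free of degree $b+i-2$ for $i\geq1$.
\item If $b\geq8$, none of these degrees can be lowered for all such $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\Lambda$ be the closed class of lattices with at most $b$ elements. The
space $M([x])$ is finite-dimensional for arbitrarily large $x$, hence for all
$x$. By Theorem~\ref{subfunctors}, a finitely generated subfunctor $M'$ of $M$
has a finite filtration with nonzero quotients $K_{T,V}$. By
Theorem~\ref{KTV}(a),
$$\dim K_{T,V}([x])\sim\frac{\dim V}{|\Aut(T)|}\,|T|^x\;,$$
so the hypothesis forces $|T|\leq b$. Thus $M'\in\CS(\Lambda)$, and $M'$ is
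generated in degree $b-1$ by Lemma~\ref{threads}(b) and
Proposition~\ref{serre}(c). As $M$ is the union of these subfunctors, it is
generated by the finite-dimensional space $M([b-1])$. So $M$ is itself finitely
generated and lies in $\CS(\Lambda)$.

Suppose that $T$ has a contraction of codimension at most $i$ in $\Lambda$. If
$T$ is totally ordered, it is its own only contraction, so $u(T)\leq b-1$.
Otherwise $u(T)\leq|T|-2\leq b+i-2$. Now apply Proposition~\ref{resolution}.

(b) For $P_0$, take $M=K_T$ with $T$ totally ordered of cardinality $b$. For
$i\geq1$, take $M=K_G$ with $G=(2^{[3]})^{(b-8)}$, so that $|G|=b$ and $u(G)=b-2$
by Example~\ref{cube}. The contractions of $G^{(i)}$ of codimension less than $i$
have more than $b$ elements, so $\Ext^i(M,K_{G^{(i)}})\neq0$ by
Lemma~\ref{stretch}. Since $K_{G^{(i)}}$ vanishes on $[b+i-3]$, the $i$-th term of
a projective resolution of $M$ is never generated in degree $b+i-3$.
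\end{proof}

\begin{thebibliography}{BT3}

\bibitem[Bo]{Bo} S.~Bouc, \emph{Germs in a poset}, arXiv:2012.05171 (2020).

\bibitem[BT1]{BT1} S.~Bouc and J.~Th\'evenaz, \emph{Correspondence functors and
finiteness conditions}, J. Algebra 495 (2018), 150--198. Statements are numbered
as in arXiv:1902.05447.

\bibitem[BT2]{BT2} S.~Bouc and J.~Th\'evenaz, \emph{Correspondence functors and
lattices}, J. Algebra 518 (2019), 453--518.

\bibitem[BT3]{BT3} S.~Bouc and J.~Th\'evenaz, \emph{The algebra of Boolean
matrices, correspondence functors, and simplicity}, J. Comb. Algebra 4 (2020),
215--267.

\bibitem[Bs]{Bs} A.~K.~Bousfield, \emph{On the homology spectral sequence of a
cosimplicial space}, Amer. J. Math. 109 (1987), 361--394.

\bibitem[CE]{CE} T.~Church and J.~S.~Ellenberg, \emph{Homology of FI-modules},
Geom. Topol. 21 (2017), 2373--2418.

\bibitem[EA]{EA} B.~El Allaoui, \emph{(Co)homological vanishing for non-additive
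representations of a semi-additive category}, arXiv:2507.19317 (2025).

\bibitem[Gu]{Gu} C.~Guillaume, \emph{Generalized correspondence functors},
J. Algebra 521 (2019), 405--451.

\bibitem[Kl]{Kl} D.~J.~Kleitman, \emph{Extremal properties of collections of
subsets containing no two sets and their union}, J. Combin. Theory Ser. A 20
(1976), 390--392.

\bibitem[So]{So} L.~Solomon, \emph{The Burnside algebra of a finite group},
J. Combin. Theory 2 (1967), 603--615.

\bibitem[We]{We} C.~A.~Weibel, \emph{An introduction to homological algebra},
Cambridge University Press, 1994.

\bibitem[WG]{WG} J.~D.~Wiltshire-Gordon, \emph{Categories of dimension zero},
Proc. Amer. Math. Soc. 147 (2019), 35--50.

\end{thebibliography}

\end{document}
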